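\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\dcat}{\mathsf{dcat}}
\DeclareMathOperator{\ocat}{\mathsf{ocat}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\dTC}{\mathsf{dTC}}
\DeclareMathOperator{\oTC}{\mathsf{oTC}}
\DeclareMathOperator{\cd}{\mathsf{cd}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{\mathcal{D}}
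\newcommand{\F}{\mathcal{F}}
\newcommand{\FIN}{\mathcal{FIN}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{abstract}
Jauhari and Knudsen bounded the distributional topological complexity of a group from below by its topological complexity with respect to the permutational family, and they conjectured that the bound is attained for torsion-free groups. We strengthen their bound to a two-sided estimate in terms of sizes of orbits, which for distributional category is an equality. We then disprove the conjecture and determine exactly which pairs of values the two invariants take on groups of type $F$ of a given cohomological dimension. We also show that the distributional and classical topological complexities of a torsion-free group can differ by any amount. The simplest example is the Klein bottle, whose distributional topological complexity is $3$. Along the way, we prove that a group of type $FP$ has topological complexity equal to its cohomological dimension if and only if it is abelian.
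\end{abstract}

\title{Motion planning invariants and sizes of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The sequential topological complexity $\TC_r$ counts the continuous rules needed to plan a motion through $r$ given points of a space, the case $\TC=\TC_2$ being Farber's original invariant~\cite{Far,Ru1}. Its distributional counterpart $\dTC_r$ asks for a single continuous rule, which is allowed to choose at random among a bounded number of paths, and the category $\cat$ has a similar counterpart $\dcat$~\cite{DJ,KW1}. Applied to $BG$, these numbers are invariants of the group $G$.

Building on~\cite{FGLO,FO}, Jauhari and Knudsen attach a number $\TC_\F$ to any family of subgroups $\F$. Their main theorem~\cite[Thm.~1.1]{JK} gives $\TC_\FIN(G)\leq \dcat(G)$ and
\begin{equation}\label{eq: chain}
\TC_{\P_r}(G^r)\leq \dTC_r(G)\leq \TC_r(G)=\TC_{\D_r}(G^r),
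\end{equation}
where $\FIN$, $\P_r$, and $\D_r$ are the finite, permutational, and diagonal families. For torsion-free $G$, they conjecture that the first inequality of~\eqref{eq: chain} is an equality, and they ask whether either inequality is ever strict~\cite[Conj.~1.4, Question~1.5]{JK}.

The permutational family detects whether a subgroup has a finite orbit on the cosets of the diagonal, but it forgets the size of this orbit. Weighting the cells of an equivariant complex by these sizes leads to the \emph{orbital} invariants $\oTC_r^\pm$ and $\ocat$ of Definition~\ref{def: orbital}, and to the following refinement.

\begin{theorem}\label{thm: orbital}
For every group $G$ and every $r>1$, we have
\begin{gather*}
\TC_{\P_r}(G^r)\leq \oTC_r^-(G)\leq \dTC_r(G)\leq \oTC_r^+(G),\\
\TC_\FIN(G)\leq \ocat(G)=\dcat(G).
\end{gather*}
\end{theorem}

The proof is short. The upper bounds adapt the obstruction theory used for finite groups by Knudsen and Weinberger~\cite{KW2}. The substance of the paper lies in showing that the new lower bound is strictly better than the old one, and in determining how large the improvement can be. Recall that a group is of type $F$ if it has a finite classifying space; such a group is torsion-free.

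\begin{theorem}\label{thm: realization}
Let $0\leq\gamma\leq\beta\leq\alpha<d$ be integers with $2^{\beta-\gamma}\alpha\leq d$. There is a group $G$ of type $F$ with $\cd(G)=d$ such that, for every $r>1$,
\[
\TC_{\P_r}(G^r)=rd-\alpha,\qquad \oTC_r^\pm(G)=\dTC_r(G)=rd-\beta,\qquad \TC_r(G)=rd-\gamma.
\]
\end{theorem}

Thus the conjecture is false for every $r$, and both inequalities of~\eqref{eq: chain} can be strict at once. Indeed, by taking $d$ large, the two differences can be prescribed arbitrarily and independently. An explicit counterexample to the conjecture is the two-dimensional group
\begin{equation}\label{eq: counterexample}
\langle a,b,s,t\mid a^3=b^3,\ [a^3,s]=[a^3,t]=1\rangle,
\end{equation}
for which $\TC_{\P_r}=2r-1$ and $\dTC_r=2r$.

Theorem~\ref{thm: realization} leaves out the extreme case $\alpha=d$. This case turns out to be rigid.

\begin{theorem}\label{thm: abelian}
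Let $G$ be a group of type $FP$ and $r>1$. Then $\TC_{\P_r}(G^r)\geq (r-1)\cd(G)$, with equality if and only if $G$ is abelian. The same statement holds for $\dTC_r(G)$ and for $\TC_r(G)$.
\end{theorem}

The characterization of equality appears to be new even for classical $\TC$. Together, the last two theorems describe completely how the conjecture can fail in type $F$.

\begin{corollary}\label{cor: range}
Fix $d\geq1$ and $r>1$. A pair of integers $(a,b)$ is of the form $(\TC_{\P_r}(G^r),\dTC_r(G))$, for some group $G$ of type $F$ with $\cd(G)=d$, if and only if
\[
a=b=(r-1)d\qquad\text{or}\qquad (r-1)d<a\leq b\leq rd.
\]
The same is true with $\TC_r(G)$ in place of $\dTC_r(G)$.
\end{corollary}

In particular, the largest possible value of $\dTC_r(G)-\TC_{\P_r}(G^r)$ is exactly $d-1$. The corollary may be compared with Rudyak's determination of the possible pairs $(\cd(G),\TC(G))$~\cite{Ru2}.

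We turn to the second inequality of~\eqref{eq: chain}. Dranishnikov proved that $\dTC(G)=\TC(G)$ when every power map of $G$ is injective~\cite{Dr2}, and this result was extended to all $r$ in~\cite{JK}. He left open whether the equality holds for all torsion-free groups, and in particular the value of $\dTC$ for the Klein bottle. Theorem~\ref{thm: realization} answers the first question negatively, and the second has the following answer.

\begin{corollary}\label{cor: klein}
Let $K$ be the fundamental group of the Klein bottle. For every $r>1$, we have $\TC_{\P_r}(K^r)=\dTC_r(K)=2r-1$, whereas $\TC_r(K)=2r$.
\end{corollary}

The value of $\TC_r(K)$ is known~\cite{CV,GGGL}. In the positive direction, we show that $\dTC_r(G)=\TC_r(G)$ as soon as $p$th roots are unique for the primes $p\leq r\cd(G)$ (Corollary~\ref{cor: roots}). We also show that the product inequality for $\dTC_r$, whose failure for lens spaces is due to~\cite{Dr2}, fails for torsion-free groups (Example~\ref{ex: product}).

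Two matters remain unresolved. The two orbital bounds agree for the groups of Theorem~\ref{thm: realization}, but we do not know that either is attained in general. Moreover, the difference $\TC_r-\dTC_r$ in our examples is only logarithmic in $d$, while Theorem~\ref{thm: abelian} bounds it by $d-1$.

\begin{question}
Is $\oTC_r^-(G)=\dTC_r(G)$ for every group $G$? To what extent can the hypothesis $2^{\beta-\gamma}\alpha\leq d$ of Theorem~\ref{thm: realization} be relaxed?
\end{question}

\subsection*{Conventions} Groups carry the discrete topology, and the numerical invariants are reduced. As in~\cite{JK}, spaces of measures have the quotient topology of~\cite{KW1}. A $\Gamma$-complex is a $\Gamma$-CW complex, so the stabilizer $\Gamma_\sigma$ of a cell $\sigma$ fixes it pointwise. We use equivariant cellular approximation freely, together with the fact that an equivariant map extends over a cell $\Gamma/H\times D^j$ whenever the $H$-fixed set of the target is $(j-1)$-connected~\cite{tD}. We call a $\Gamma$-space \emph{admissible} if it has a homotopy fixed point, that is, if it receives an equivariant map from $E\Gamma$. Contractible $\Gamma$-complexes are admissible. We write $\Delta^X$ for the simplex spanned by a set $X$ and $\Delta^X_m$ for its $m$-skeleton.

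\section{Invariants from orbits}

In this section, we define the orbital invariants, prove Theorem~\ref{thm: orbital}, and give a first application. We fix a group $G$ and $r>1$, and we write $\delta:G\to G^r$ for the diagonal homomorphism. Unless otherwise specified,
\[
\Gamma=G^r\qquad\text{and}\qquad X=\Gamma/\delta(G).
\]

\subsection{Recollections} For a family $\F$, the number $\TC_\F$ is defined as the least $m$ such that the $m$-skeleton of a model for the classifying space of $\F$ is admissible~\cite{JK}. The following facts are all that we need to know about the invariants in~\eqref{eq: chain}.

\begin{proposition}\label{prop: known}
Let $G$ be any group.
\begin{enumerate}
\item The number $\dTC_r(G)$ is the least $m$ such that the $\Gamma$-space $\Delta^X_m$ is admissible, and $\dcat(G)$ is the least $m$ such that the $G$-space $\Delta^G_m$ is admissible \textup{(\cite[\S2]{KW2}, \cite[\S4.2]{JK})}.
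\item The barycentric subdivisions of $\Delta^X$ and $\Delta^G$ are models for $\P_r$ and $\FIN$, respectively \textup{(\cite[Thm.~3.10, Prop.~2.9]{JK})}.
\item The infinite join $X^{\star\infty}$ is a model for $\D_r$, and $\TC_r(G)=\TC_{\D_r}(G^r)$ \textup{(\cite{FGLO,FO}, \cite[Thm.~1.1]{JK})}.
\end{enumerate}
\end{proposition}

We will also use the standard bounds $\dTC_r(G)\leq\TC_r(G)\leq r\cd(G)$.

\subsection{Weights} For the moment, let $\Gamma$ be any group and $X$ any nonempty $\Gamma$-set. Given $H\leq \Gamma$, let $o^-(H)$ and $o^+(H)$ be the infimum and supremum of the cardinalities of the finite $H$-orbits in $X$. If there is no finite orbit, then both are declared to be $\infty$.

\begin{definition}\label{def: orbital}
The lower and upper \emph{weights} of a $\Gamma$-complex $W$ are
\[
\|W\|^\pm=\sup_\sigma\ o^\pm(\Gamma_\sigma)\,(\dim\sigma+1)-1,
\]
where $\sigma$ ranges over the cells of $W$. For $\Gamma=G^r$ and $X=\Gamma/\delta(G)$, we define $\oTC_r^\pm(G)$ to be the least value of $\|W\|^\pm$ on an admissible $\Gamma$-complex. For $\Gamma=X=G$, we have $o^-(H)=o^+(H)=|H|$, so the two weights agree, and we define $\ocat(G)$ to be the least weight of an admissible $G$-complex.
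\end{definition}

Note that $\dim W\leq \|W\|^-$. The invariants of families can be expressed in the same language.

\begin{lemma}\label{lem: families}
The number $\TC_{\P_r}(G^r)$ is the least dimension of an admissible $\Gamma$-complex with $o^-(\Gamma_\sigma)<\infty$ for every cell $\sigma$, and likewise for $\TC_\FIN(G)$ with $\Gamma=X=G$. The number $\TC_r(G)$ is the least dimension of an admissible $\Gamma$-complex with $o^-(\Gamma_\sigma)=1$ for every cell $\sigma$.
\end{lemma}
\begin{proof}
The stabilizer of a cell in the subdivision of $\Delta^X$ preserves a nonempty finite subset of $X$, and the stabilizer of a cell of $X^{\star\infty}$ fixes a point of $X$. Hence the skeleta of the models of Proposition~\ref{prop: known} satisfy the respective conditions on stabilizers.

Conversely, if $H$ has a finite orbit, then $(\Delta^X)^H$ is nonempty and convex. If $H$ has a fixed point, then $(X^{\star\infty})^H=(X^H)^{\star\infty}$ is contractible. Thus, a complex $W$ as in the statement admits an equivariant cellular map to the relevant model. If $W$ is admissible, then so is the skeleton of dimension $\dim W$.
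\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: orbital}]
We treat the two lines together. The leftmost inequalities follow from Lemma~\ref{lem: families}, since a complex of lower weight $m<\infty$ has dimension at most $m$, and each of its stabilizers has a finite orbit.

Suppose that $\Delta^X_m$ is admissible, and let $W$ be its barycentric subdivision. A $j$-cell of $W$ is a chain $\varnothing\neq X_0\subsetneq\cdots\subsetneq X_j$ of subsets of $X$ with $|X_j|\leq m+1$. Its stabilizer preserves each of the $j+1$ disjoint nonempty sets $X_0, X_1\setminus X_0,\ldots,X_j\setminus X_{j-1}$, and one of these has at most $\frac{m+1}{j+1}$ elements. Hence $\|W\|^-\leq m$. By Proposition~\ref{prop: known}(1), we obtain $\oTC_r^-\leq\dTC_r$ and $\ocat\leq\dcat$.

Now let $W$ be admissible with $\|W\|^+\leq m$, and let $H$ be the stabilizer of a $j$-cell. Sending an orbit to its uniform measure identifies the nonempty simplex spanned by the finite $H$-orbits with $(\Delta^X)^H$. Under this identification, $(\Delta^X_m)^H$ is the subcomplex formed by the sets of orbits of total size at most $m+1$. Every finite orbit has size at most $\frac{m+1}{j+1}$, so this subcomplex contains the full $j$-skeleton and is therefore $(j-1)$-connected. By induction over skeleta, there is an equivariant map $W\to\Delta^X_m$, so $\Delta^X_m$ is admissible. Hence $\dTC_r\leq\oTC_r^+$ and $\dcat\leq\ocat$.
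\end{proof}

\subsection{Uniqueness of roots} Since only small orbits matter, the argument of~\cite{Dr2} applies under a weaker hypothesis.

\begin{corollary}\label{cor: roots}
If $g\mapsto g^p$ is injective on $G$ for every prime $p\leq r\cd(G)$, then $\oTC_r^-(G)=\dTC_r(G)=\TC_r(G)$.
\end{corollary}
\begin{proof}
Suppose that $W$ is admissible with $\|W\|^-=m<\TC_r(G)$. Each stabilizer $\Gamma_\sigma$ has an orbit of size at most $m+1\leq r\cd(G)$. If this orbit is not a singleton, then some element of $\Gamma$ acts on it with prime order $p\leq r\cd(G)$. After conjugating, we obtain an element $(g_1,\ldots,g_r)\notin\delta(G)$ whose $p$th power lies in $\delta(G)$, contrary to the hypothesis. Thus $o^-(\Gamma_\sigma)=1$ for every $\sigma$, and Lemma~\ref{lem: families} gives $\TC_r(G)\leq m$, a contradiction.
\end{proof}

\section{The minimal value}

The goal of this section is Theorem~\ref{thm: abelian}. The idea is that, in a complex of the smallest conceivable dimension, a certain invariant homology class is an invariant cycle. Since a cycle has finite support, a subgroup of finite index must fix this support.

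\subsection{The fundamental class} Let $\Pi$ be a group of type $FP$ with $\cd(\Pi)=e$, and let $F_*$ be a resolution of $\Z$ of length $e$ by finitely generated projective $\Z\Pi$-modules. The module $D=H^e(\Pi;\Z\Pi)$ is the cokernel of $F_{e-1}^*\to F_e^*$. It is finitely generated and nonzero~\cite[VIII.6]{Br}. From $D\otimes_\Pi F_e\cong\Hom_\Pi(F_e^*,D)$, we obtain
\[
H_e(\Pi;D)\cong\End_\Pi(D),
\]
and we write $\iota\neq0$ for the class corresponding to the identity. By construction, evaluation on $\iota$ is the identity map $H^e(\Pi;\Z\Pi)\to D\otimes_\Pi\Z\Pi=D$.

We recall also that $\cd(\Pi^s)=se$ for every $s\geq1$ (compare~\cite{Dr1}). Indeed, $H^{se}(\Pi^s;\Z[\Pi^s])\cong D^{\otimes s}$. This group is nonzero because $D$ has a simple quotient, which is a vector space over a prime field.

\begin{lemma}\label{lem: support}
Let $\Pi_0\leq\Pi$ be a finitely generated abelian subgroup whose centralizer has finite index in $\Pi$. If $\iota$ lies in the image of $H_e(\Pi_0;D)$, then $\Pi_0=\Pi$.
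\end{lemma}
\begin{proof}
Since $H_e(\Pi_0;D)\neq0$ and $\cd(\Pi_0)\leq e$, we have $\Pi_0\cong\Z^e$. Evaluation on $\iota$ factors through the restriction homomorphism
\[
D=H^e(\Pi;\Z\Pi)\longrightarrow H^e(\Pi_0;\Z\Pi)\cong\Z[\Pi_0\backslash\Pi],
\]
which is therefore injective. The centralizer $\Pi_1$ of $\Pi_0$ acts on the target by left multiplication. It fixes the image, because inner automorphisms act trivially on the cohomology of $\Pi$. Since the image is nonzero, $\Pi_1$ has a finite orbit on $\Pi_0\backslash\Pi$. All stabilizers of this action equal $\Pi_0$, so $\Pi_0$ has finite index in $\Pi_1$, hence in $\Pi$.

It follows that $\Pi$, being torsion-free, is the fundamental group of a closed flat $e$-manifold. Then $D$ is the orientation module, and $\iota$ generates $H_e(\Pi;D)\cong\Z$. The image of $H_e(\Pi_0;D)$ is generated by $[\Pi:\Pi_0]\iota$, so the index is $1$.
\end{proof}

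\subsection{Proof of Theorem~\ref{thm: abelian}} Write $\Gamma=G\times\Pi$ with $\Pi=G^{r-1}$, set $e=(r-1)\cd(G)=\cd(\Pi)$, and let $D$ and $\iota$ be as above.

If $G$ is abelian, then $G\cong\Z^d$, and $\Gamma$ acts on $(\R^d)^r/\delta(\R^d)$ with all stabilizers equal to $\delta(G)$. Hence $\TC_r(G)\leq e$ by Lemma~\ref{lem: families}. Now let $G$ be arbitrary, and let $W$ be an admissible $\Gamma$-complex whose stabilizers have finite orbits in $X$. In view of~\eqref{eq: chain} and Lemma~\ref{lem: families}, it suffices to show that $\dim W\geq e$, and that equality forces $G$ to be abelian.

The torsion-free group $\Pi$ acts simply transitively on $X$, so it acts freely on $W$. Choose a cellular $\Gamma$-map $\phi:E\Gamma\to W$ and a cellular $\Pi$-map $\psi:W\to E\Pi$. The homology of $D\otimes_\Pi C_*(E\Gamma)$ is $H_*(\Pi;D)$. The factor $G$ acts trivially on it, as one sees by taking $E\Gamma=EG\times E\Pi$. Hence
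\[
z=\phi_*\iota\in H_e(D\otimes_\Pi C_*(W))
\]
is $G$-invariant, and $\psi_*z=\iota\neq0$. In particular, $\dim W\geq e$.

Suppose that $\dim W=e$, so that $z$ is itself a $G$-invariant cycle. Its support is a finite $G$-invariant set of cells of $W/\Pi$. If $\sigma$ is a lift of one of these cells, then $\Gamma_\sigma$ projects isomorphically onto a subgroup of finite index in $G$. A subgroup of finite index in $\Gamma_\sigma$ fixes a point of $X$. Since $\Pi$ is transitive on $X$, we may choose the lift so that this point is the coset $\delta(G)$. Intersecting finitely many subgroups, we find $H\leq G$ of finite index such that every cell in the support of $z$ lifts to the subcomplex $U=W^{\delta(H)}$.

Let $C$ be the centralizer of $H$ in $G$. The subgroup $C\cap H$ is central and of finite index in $C$. By Schur's theorem, the commutator subgroup of $C$ is finite, so $C$ is abelian.

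The subgroup $C^{r-1}\leq\Pi$ preserves $U$. Conversely, suppose that $x\in\Pi$ and that $\tau$ and $x\tau$ are both cells of $U$. For $h\in H$, the elements $\delta(h)$ and $x^{-1}\delta(h)x$ both fix $\tau$, and they differ by an element of $\Pi$. They are therefore equal, which means that $x\in C^{r-1}$. Thus $U/C^{r-1}$ is a subcomplex of $W/\Pi$, and $z$ is a cycle of
\[
D\otimes_{C^{r-1}}C_*(U)\subseteq D\otimes_\Pi C_*(W).
\]
Applying $\psi$, we see that $\iota$ lies in the image of $H_e(C^{r-1};D)$, hence in the image of $H_e(\Pi_0;D)$ for some finitely generated $\Pi_0\leq C^{r-1}$. This abelian subgroup is centralized by $H^{r-1}$, so Lemma~\ref{lem: support} gives $\Pi=\Pi_0$. Therefore $G$ is abelian.\qed

\section{Central extensions}

In this section, we construct the groups of Theorem~\ref{thm: realization}, bound their invariants from above (Proposition~\ref{prop: upper}) and from below (Proposition~\ref{prop: lower}), and deduce the remaining results of the introduction.

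\subsection{Defining the groups} Fix integers $k\geq0$ and $n\geq1$ and positive integers $q_1,\ldots,q_k$. Set
\[
L=\Z^k,\qquad Z=q_1\Z\oplus\cdots\oplus q_k\Z\leq L,\qquad A=L/Z,\qquad d=k+n,
\]
and write $\bar l$ for the class of $l\in L$ in $A$. Let $\Lambda$ be an infinite group given as a free product of finitely many copies of $A$ and of $\Z$. Let $\epsilon:\Lambda\to A$ be the identity on each copy of $A$ and trivial on each copy of $\Z$.

\begin{definition}\label{def: groups}
We set
\[
G_\Lambda=\{(l,\lambda_1,\ldots,\lambda_n)\in L\times\Lambda^n\mid \epsilon(\lambda_1)=\cdots=\epsilon(\lambda_n)=\bar l\,\}.
\]
When $\Lambda=\Lambda_1*\Lambda_2$ with $\Lambda_1=\Lambda_2=A*\Z$, we denote this group by $G(n;q_1,\ldots,q_k)$.
\end{definition}

The group $\Lambda$ acts cocompactly on a locally finite Bass--Serre tree $T$, with trivial edge stabilizers, and $\epsilon$ is injective on each vertex stabilizer. It follows that $G_\Lambda$, which has finite index in $L\times\Lambda^n$, acts freely and cocompactly on $\R^k\times T^n$. Thus $G_\Lambda$ is of type $F$. Since it contains $\Z^d$, we have $\cd(G_\Lambda)=d$.

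We regard $Z$ as a central subgroup of $G_\Lambda$ via $z\mapsto(z,1,\ldots,1)$. Then $\delta(Z)$ is central in $\Gamma$ and acts trivially on $X$.

\begin{example}\label{ex: groups}
Take $k=n=1$. For $q_1=2$ and $\Lambda=A*A$, we obtain the Klein bottle group $\langle a,b\mid a^2=b^2\rangle$. The group $G(1;3)$ has the presentation~\eqref{eq: counterexample}.
\end{example}

\subsection{Upper bounds} Dividing by the diagonal copy of the center is a device of Grant~\cite[Prop.~3.7]{Gr}. In our situation the quotient has torsion, and the three invariants respond differently to this torsion.

\begin{proposition}\label{prop: upper}
Let $G=G_\Lambda$, let $J\subseteq\{1,\ldots,k\}$, and set $q_J=\prod_{i\in J}q_i$.
\begin{enumerate}
\item We have $\TC_{\P_r}(G^r)\leq rd-k$.
\item If $q_J=1$, then $\TC_r(G)\leq rd-|J|$.
\item If $q_J(rk-|J|+1)\leq rd-|J|+1$, then $\oTC_r^+(G)\leq rd-|J|$.
\end{enumerate}
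\end{proposition}
\begin{proof}
The group $\Gamma$ acts on $V_J=(\R^k)^r/\delta(\R^J)$ by translations, through the lattice $L^r/\delta(\Z^J)$. We cubulate $V_J$ using a basis of this lattice. Then $W=V_J\times T^{nr}$ is a contractible $\Gamma$-complex of dimension $rd-|J|$.

Suppose that $(g_1,\ldots,g_r)$ stabilizes a cell $\sigma$. Then all the $g_i$ have the same $L$-coordinate $l\in\Z^J$, and each of their $\Lambda$-coordinates fixes a point of $T$. If $l\in Z$, then the $\Lambda$-coordinates lie in the kernel of $\epsilon$ and are therefore trivial, so the element lies in $\delta(Z)$. Hence $\Gamma_\sigma$ acts on $X$ through a subgroup of $\Z^J/(Z\cap\Z^J)$, and $o^+(\Gamma_\sigma)\leq q_J$. The first two claims now follow from Lemma~\ref{lem: families}, taking $J=\{1,\ldots,k\}$ for the first.

If $\dim\sigma>\dim V_J=rk-|J|$, then one of the factors of $\sigma$ is an edge of $T$. The corresponding $\Lambda$-coordinate is trivial, which forces $l\in Z$. Thus $o^+(\Gamma_\sigma)=1$ for such cells, and
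\[
\|W\|^++1\leq\max\{q_J(rk-|J|+1),\ rd-|J|+1\},
\]
which gives the third claim.
\end{proof}

\subsection{Lower bounds} Throughout this subsection, $G=G(n;q_1,\ldots,q_k)$. We fix a prime $p$, let $\rho$ be the number of indices $i$ with $p\mid q_i$, and set
\[
f=(r-1)k,\qquad N=f+nr=rd-k.
\]

\begin{proposition}\label{prop: lower}
Let $W$ be an admissible $\Gamma$-complex with $o^-(\Gamma_\sigma)<\infty$ for every cell $\sigma$. If $\rho>0$, assume further that $o^-(\Gamma_\sigma)<p$ whenever $\dim\sigma\geq f$. Then $\dim W\geq N+\rho$.
\end{proposition}

The proof is an argument of Borsuk--Ulam type, localized at a single point. We first pass to a subgroup meeting the conjugates of the diagonal as little as possible, in the spirit of~\cite{GLO}. For $i=1,2$, let $G_i=G\cap(L\times\Lambda_i^n)$, and set
\[
S=G_1\times G_2^{r-1}\leq\Gamma,\qquad Q=S/\delta(Z).
\]

\begin{lemma}\label{lem: free}
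The group $Q$ acts freely on $X$.
\end{lemma}
\begin{proof}
If $(g_1,\ldots,g_r)\in S$ fixes a point of $X$, then the $g_i$ are conjugate in $G$. Each $\Lambda$-coordinate of $g_1$ therefore lies in $\Lambda_1$ and is conjugate into $\Lambda_2$, so it is trivial. Hence $g_1\in Z$. Since $Z$ is central, all the $g_i$ equal $g_1$.
\end{proof}

Regard $A*\Z$ as an HNN extension of $A$ along the trivial subgroup, and let $T_0$ be its Bass--Serre tree. This tree is regular of valence $2|A|$. The subgroup $A$ fixes a vertex $v$ and permutes the edges at $v$ freely. The group $S$ acts freely and cocompactly on
\[
E=(\R^k)^r\times T_0^{nr}\cong\R^k\times Y,\qquad\text{where}\quad Y=V\times T_0^{nr}\quad\text{and}\quad V=(\R^k)^r/\delta(\R^k).
\]
Here the coordinate in $\R^k$ is the first of the $r$ Euclidean factors of $E$. The projection $\pi:E\to Y$ is $S$-equivariant. Cubulating $V$ as before and using the product metric, we make $Y$ into a complete CAT(0) space and an $N$-dimensional $Q$-complex, on which $Q$ acts by isometries.

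Let $L'\cong\Z^\rho$ be the subgroup of $L$ generated by the elements $(q_i/p)e_i$ with $p\mid q_i$, where the $e_i$ form the standard basis. We embed $L'$ in $S$ by sending $l$ to the element whose $r$ coordinates are all given by $(l,\bar l,\ldots,\bar l)$, with $\bar l$ taken in the factor $A$ of $\Lambda_1$ or $\Lambda_2$ as appropriate. Since $L'\cap Z=pL'$, the image of $L'$ in $Q$ is
\[
B=L'/pL'\cong(\Z/p)^\rho.
\]
The group $L'$ acts on $E=\R^k\times Y$ by translation on $\R^k$ and through $B$ on $Y$. The group $B$ acts freely on the torus $\T=(L'\otimes\R)/pL'$, and $\T/B$ is a classifying space for $L'$.

Choose a point $y_0$ in the interior of an $f$-dimensional cube of $V$. Since $B$ acts trivially on $V$, it fixes the point $y=(y_0,v,\ldots,v)\in Y$. For $R\geq1$, extend the edges at $v$ to geodesic segments of length $R$ issuing from $v$. We do so $B$-equivariantly, which is possible because $B$ permutes these edges freely. Let $C\subseteq Y$ be the product of the closed ball of radius $R$ about $y_0$ with $nr$ copies of the union of these segments. Let $\partial C\subseteq C$ be the set of points for which at least one of these $nr+1$ coordinates lies at distance $R$ from the corresponding coordinate of $y$.

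Then $C$ is a $B$-invariant neighborhood of $y$, and it is a cone on $\partial C$ with apex $y$. Consequently, the inclusion $(C,\partial C)\to(Y,Y\setminus y)$ is a homology isomorphism. By the K\"unneth theorem, the mod $p$ homology of these pairs is concentrated in degree $N$, and the $B$-module
\[
\Omega=H_N(Y,Y\setminus y;\mathbb{F}_p)
\]
has dimension $(2|A|-1)^{nr}$. We write $H_B^*(-;\Omega)$ for the cohomology of the Borel construction with local coefficients in $\Omega$.

\begin{lemma}\label{lem: local class}
For every $R\geq1$, the projection induces a nonzero homomorphism
\[
\pi^*:H_B^{N+\rho}(Y,Y\setminus y;\Omega)\longrightarrow H_B^{N+\rho}(\T\times C,\T\times\partial C;\Omega).
\]
\end{lemma}
\begin{proof}
The Borel construction of $(Y,Y\setminus y)$ fibers over a classifying space for $B$. That of $\T\times(C,\partial C)$ fibers over $EB\times_B\T\simeq\T/B$, with fiber $(C,\partial C)$. The map $\pi$ respects these fibrations and is a homology isomorphism on fibers. Each Serre spectral sequence is concentrated in row $N$, so $\pi^*$ is identified with the inflation homomorphism
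\[
H^\rho(B;\End(\Omega))\longrightarrow H^\rho(L';\End(\Omega)),
\]
where $\End(\Omega)$ denotes the module of $\mathbb{F}_p$-linear endomorphisms.

If $\rho=0$, this is the identity of a nonzero group. If $\rho>0$, then $p$ divides $|A|$, so $\dim\Omega$ is prime to $p$, and the trace splits the trivial module $\mathbb{F}_p$ off $\End(\Omega)$. With coefficients in $\mathbb{F}_p$, inflation is an isomorphism in degree $1$, and $H^*(L';\mathbb{F}_p)$ is an exterior algebra on $\rho$ classes of degree $1$. Hence inflation is nonzero in degree $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: lower}]
Replacing $W$ with $W/\delta(Z)$ changes neither its dimension nor the orbits of its stabilizers in $X$. We may therefore assume that $\delta(Z)$ acts trivially, so that $W$ is a $Q$-complex. The stabilizer $Q_\sigma$ acts on a $\Gamma_\sigma$-orbit of size $o^-(\Gamma_\sigma)$, and it acts freely by Lemma~\ref{lem: free}, so
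\[
|Q_\sigma|\leq o^-(\Gamma_\sigma).
\]
Thus all stabilizers in $Q$ are finite, and the $p$-group $B$ acts freely on the cells of dimension at least $f$.

By admissibility, there is an $S$-map $\phi:E\to W$. Since $E/S$ is compact, we may replace $W$ with a $Q$-subcomplex that contains the image of $\phi$ and has finitely many orbits of cells. Finite subgroups of $Q$ have nonempty convex fixed sets in $Y$~\cite[II.2.8]{BH}, so there is a cellular $Q$-map $h:W\to Y$. By cocompactness, there is a constant $c$ with the following two properties.
\begin{enumerate}
\item The maps $h\phi$ and $\pi$ are at distance at most $c$ at every point of $E$.
\item For each cell of $W$, the smallest subcomplex containing it has image under $h$ of diameter at most $c$.
\end{enumerate}

Let $W_1$ be the largest subcomplex of $W$ whose image under $h$ misses $y$. It is $B$-invariant. It contains the $(f-1)$-skeleton, because $h$ is cellular and $y$ lies in an open $f$-cell. Hence $C_*(W,W_1)$ is a complex of free $B$-modules, and
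\begin{equation}\label{eq: vanishing}
H^j_B(W,W_1;\Omega)=0\qquad\text{for }j>\dim W.
\end{equation}

Since $pL'$ acts trivially on $W$ and on $Y$, the restriction of $\phi$ to $(L'\otimes\R)\times Y$ descends to a $B$-map $\T\times Y\to W$, again denoted $\phi$. Take $R\geq1$ with $R>2c$. Points of $\partial C$ lie at distance at least $R$ from $y$, so (1) and (2) imply that $\phi(\T\times\partial C)\subseteq W_1$. We obtain $B$-maps of pairs
\[
(\T\times C,\T\times\partial C)\xrightarrow{\ \phi\ }(W,W_1)\xrightarrow{\ h\ }(Y,Y\setminus y).
\]
The geodesic homotopy from $h\phi$ to $\pi$ is $B$-equivariant, and by (1) it keeps $\T\times\partial C$ away from $y$. The nonzero homomorphism of Lemma~\ref{lem: local class} therefore factors through $H_B^{N+\rho}(W,W_1;\Omega)$, and~\eqref{eq: vanishing} gives $\dim W\geq N+\rho$.
\end{proof}

We record the numerical consequences.

\begin{corollary}\label{cor: numbers}
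Let $G=G(n;q_1,\ldots,q_k)$, and let $p$ be a prime dividing exactly $\rho$ of the $q_i$.
\begin{enumerate}
\item We have $\TC_{\P_r}(G^r)=rd-k$.
\item We have $\TC_r(G)\geq rd-k+\rho$.
\item We have $\oTC_r^-(G)\geq rd-k+\rho$ if $p((r-1)k+1)>rd-k+\rho$, and also if $p>d$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Proposition~\ref{prop: lower} to a prime dividing none of the $q_i$, and combine the result with Lemma~\ref{lem: families} and Proposition~\ref{prop: upper}(1). Claim (2) is immediate from Proposition~\ref{prop: lower} and Lemma~\ref{lem: families}.

For (3), assume that $p(f+1)>N+\rho$, and suppose that $W$ is admissible with $\|W\|^-<N+\rho$. A cell of dimension at least $f$ satisfies $o^-(\Gamma_\sigma)(f+1)\leq N+\rho$, so $o^-(\Gamma_\sigma)<p$. Proposition~\ref{prop: lower} now contradicts $\dim W\leq\|W\|^-$.

Finally, suppose that $p>d$. If $\rho=0$, the claim follows from (1) and Theorem~\ref{thm: orbital}. Otherwise $k\geq1$, so $p(f+1)\geq pr>rd\geq N+\rho$, and the previous case applies.
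\end{proof}

\subsection{Proofs of the main results} It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm: realization}]
Choose an odd prime $p>d$, set $k=\alpha$ and $n=d-\alpha$, and let
\[
G=G(n;\underbrace{2p,\ldots,2p}_{\alpha-\beta},\underbrace{2,\ldots,2}_{\beta-\gamma},\underbrace{1,\ldots,1}_{\gamma}).
\]
This group is of type $F$, has cohomological dimension $d$, and does not depend on $r$. Corollary~\ref{cor: numbers}(1) gives $\TC_{\P_r}(G^r)=rd-\alpha$.

The prime $2$ divides exactly $\alpha-\gamma$ of the $q_i$, so $\TC_r(G)\geq rd-\gamma$ by Corollary~\ref{cor: numbers}(2). The reverse inequality is Proposition~\ref{prop: upper}(2), with $J$ the set of the last $\gamma$ indices.

The prime $p$ divides exactly $\alpha-\beta$ of the $q_i$, so $\oTC_r^-(G)\geq rd-\beta$ by Corollary~\ref{cor: numbers}(3). Now let $J$ be the set of the last $\beta$ indices, so that $q_J=2^{\beta-\gamma}$. The hypothesis of Proposition~\ref{prop: upper}(3) reads
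\[
2^{\beta-\gamma}\bigl(r\alpha-(\beta-1)\bigr)\leq rd-(\beta-1).
\]
If $\beta=\gamma$, this holds because $\alpha<d$. If $\beta>\gamma$, it holds because $\beta\geq1$ and $2^{\beta-\gamma}\alpha\leq d$. Hence $\oTC_r^+(G)\leq rd-\beta$, and Theorem~\ref{thm: orbital} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: range}]
By Theorem~\ref{thm: abelian} and~\eqref{eq: chain}, we have $(r-1)d\leq a\leq b\leq rd$. If $a=(r-1)d$, then $G$ is abelian, and $b=a$ by the same theorem. Conversely, the pair $a=b=(r-1)d$ is realized by $\Z^d$. The other pairs are realized by Theorem~\ref{thm: realization} with $\alpha=rd-a$ and $\beta=\gamma=rd-b$. In all of these examples, $\dTC_r=\TC_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: klein}]
By Example~\ref{ex: groups}, we have $K=G_\Lambda$ with $k=n=1$ and $q_1=2$. For $J=\{1\}$, both sides of the inequality in the hypothesis of Proposition~\ref{prop: upper}(3) equal $2r$, so $\dTC_r(K)\leq2r-1$. Since $K$ is not abelian, Theorem~\ref{thm: abelian} gives $\TC_{\P_r}(K^r)\geq2r-1$.

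The equality $\TC_2(K)=4$ is the theorem of Cohen and Vandembroucq~\cite{CV}. For $r\geq3$, we recall the usual argument~\cite{GGGL}. Choose $w\in H^1(K;\mathbb{F}_2)$ with $w^2\neq0$, and let $w_i$ be its pullback to $K^r$ along the $i$th projection. Then
\[
(w_1+w_2)^3(w_1+w_3)^3\prod_{i>3}(w_1+w_i)^2=w_1^2\cdots w_r^2
\]
is a nonzero product of $2r$ classes vanishing on the diagonal, so $\TC_r(K)=2r$ by the cup length bound of~\cite{Ru1}.
\end{proof}

We conclude with the two examples announced in the introduction.

\begin{example}
The group $G=G(1;3)$ of~\eqref{eq: counterexample} has $d=2$ and $k=1$. Corollary~\ref{cor: numbers} with $p=3$ gives $\TC_{\P_r}(G^r)=2r-1$ and $\dTC_r(G)=2r$ for every $r>1$. By Corollary~\ref{cor: range}, there is no counterexample of type $F$ in lower dimension.
\end{example}

\begin{example}\label{ex: product}
Let $G=G(1;2)$. As for the Klein bottle, Proposition~\ref{prop: upper}(3) gives $\dTC_r(G)\leq2r-1$. The product $G\times\Z=G(1;2,1)$ has $d=3$ and $k=2$. Since $2(2r-1)>3r-1$, Corollary~\ref{cor: numbers}(3) applies with $p=2$ and $\rho=1$. As $\dTC_r(\Z)=r-1$, we conclude that
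\[
\dTC_r(G\times\Z)\geq3r-1>3r-2\geq\dTC_r(G)+\dTC_r(\Z).
\]
\end{example}

\bigskip
{\footnotesize
\textit{2020 Mathematics Subject Classification.} Primary 55M30, 20J06; Secondary 55P91, 20F65.

\textit{Key words and phrases.} Distributional topological complexity, permutational family, homotopy fixed point, central extension, Klein bottle.}

\end{document}
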